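\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\n}{\underline n}
\newcommand{\m}{\mathbf m}
\newcommand{\nb}{\overline\nu}

\title{\bf Long and High Excursions of Reflected L\'evy Processes: Exact Criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when the long excursions of a L\'evy process $X$ above its infimum are different from the high ones, and when they are the same. No moment or regularity condition is placed on the L\'evy measure $\nu$. Both questions are decided by the random ratio $\Lambda_t=t\,\nu((-X_t,\infty))/\PP(X_t>0)$. For every non-monotone L\'evy process, long and high excursions are asymptotically disjoint if and only if this ratio, with $\PP(X_t>0)/t$ replaced by its monotone envelope, tends to $0$ in probability. If $\limsup\PP(X_t>0)<1$, they are asymptotically equivalent if and only if $\Lambda_t$ tends to $1$ in probability. When $\Lambda_t$ has a positive limit law with mean one, this law gives the exact joint tail of lifetime and height.
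\end{abstract}

\section{Introduction and main results}

Let $X$ be a real L\'evy process whose paths are not monotone. Write $\nu$ for its L\'evy measure and $\underline X,\overline X$ for its running infimum and supremum. Indexed by local time, the excursions of $X-\underline X$ are the atoms of a Poisson point process with intensity $\n$. An excursion $\epsilon$ can be large through its \emph{lifetime} $\zeta$ or through its \emph{height} $\overline\epsilon$. Put
\[
A_t=\{\zeta>t\},\qquad B_x=\{\overline\epsilon>x\},\qquad N(t)=\n(A_t),\qquad G(x)=\n(B_x).
\]
We compare the two notions by means of
\[
\chi(t,x)=\frac{\n(A_t\cap B_x)}{\n(A_t\cup B_x)}\qquad\text{and}\qquad \chi(t)=\sup_{x>0}\chi(t,x).
\]
Thus $\chi(t,x)$ is the probability that the first excursion which is long or high is both. Long and high excursions are called \emph{asymptotically disjoint} if $\chi(t)\to0$, and \emph{asymptotically equivalent} if $\chi(t)\to1$. The distinction matters in several settings.
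\begin{itemize}
\item \emph{Queues.} The lifetime is a busy period and the height is its peak workload. Zwart \cite{Z} obtained the tail of the former from that of the latter.
\item \emph{Drawdowns.} If $-X$ is a log-price, the question is whether the deepest drawdown is the one that lasts longest \cite{YW}.
\item \emph{Branching.} When the excursion is the contour of a splitting tree \cite{L}, it is whether the largest trees are those that die out last.
\end{itemize}

So far the answer is known for particular classes. Cui, Wu and Xu \cite{CWX} proved equivalence when $X$ has a finite negative mean and a regularly varying right tail. They also showed that it fails for oscillating processes attracted to a non-monotone stable process. Local versions are in \cite{WX}. One-jump descriptions of long random walk excursions are due to Durrett \cite{Du} and, in the Cauchy domain of attraction, to Kortchemski and Richier \cite{KR}. For walks with finite negative mean, Y.~Wu \cite{YW} showed that the longest and the highest excursion differ under an exponential moment (see also \cite{PW}), and agree under regular variation. Between these classes the two marginal tails have been studied separately; see \cite{FZ} for the height and \cite{BDK,DS,JM} for the lifetime.

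To state the results, let $\nb(x)=\nu((x,\infty))$ for $x>0$ and $\nb(x)=\infty$ for $x\le0$. Set
\[
p(t)=\PP(X_t>0),\quad \phi(t)=\frac{p(t)}t,\quad \phi^*(t)=\sup_{s\ge t}\phi(s),\quad
\Lambda_t=\frac{\nb(-X_t)}{\phi(t)},\quad \Lambda^*_t=\frac{\nb(-X_t)}{\phi^*(t)}.
\]
The variable $\Lambda_t$ compares the chance that one extra jump makes $X_t$ positive with the total chance that $X_t$ is positive. It involves only $\nu$ and the law of $X_t$. Finally let $M(t)=\mathtt d+\int_0^tN(s)\,ds$, where $\mathtt d\ge0$ is the drift of the descending ladder time process.

\medskip
\textit{\textbf{The disjoint case.}} Our first theorem has no further hypothesis on $X$.

\begin{theorem}\label{T1}
Long and high excursions are asymptotically disjoint if and only if $\Lambda_t^*\to0$ in probability.
\end{theorem}

When $\nu$ is irregular, several large jumps may combine to make an excursion both long and high. By the theorem, this can create overlap only if a single jump is also competitive along some sequence of scales. Since $\Lambda^*_t\le\Lambda_t$, the condition $\Lambda_t\to0$ is sufficient, and it is often easy to check.

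\begin{corollary}\label{C1}
Long and high excursions are asymptotically disjoint in each of the following cases:
\begin{enumerate}
\item[(1)] $\EE[e^{\lambda X_1}]<1$ for some $\lambda>0$;
\item[(2)] $\EE[X_1]<0$, $\EE[X_1^2]<\infty$ and $\nb(x+\sqrt x)=o(\nb(x))$.
\end{enumerate}
\end{corollary}

\textit{\textbf{The single-jump case.}} Any finite limit in law of $\Lambda_t$ has mean at most one; see Lemma~\ref{Lmean}. If the mean equals one, single jumps account for all of $p(t)$, and the limit describes the overlap exactly.

\begin{theorem}\label{T2}
Suppose that $\Lambda_t$ converges in law to $\Lambda$, where $\Lambda>0$ a.s.\ and $\EE[\Lambda]=1$. Then $N(t)\sim M(t)\phi(t)$. For each $c>0$ there are levels $x=x(t)$ with $\nb(x)\sim c\,\phi(t)$, and for any such levels
\[
G(x)\sim c\,N(t)\qquad\text{and}\qquad \n(A_t\cap B_x)\sim\EE[\Lambda\wedge c]\,N(t).
\]
In particular, $\chi(t)\to\sup_{c>0}\EE[\Lambda\wedge c]/\EE[\Lambda\vee c]$. Under $\n(\cdot\,|\,B_x)$, with probability tending to one, the level $x$ is first crossed by a jump larger than $x$. Up to $o(1)$ in total variation, the time and the size of this jump are independent, with laws $M(ds)/M(t)$ on $[0,t]$ and $\nu(dy)/\nb(x)$ on $(x,\infty)$.
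\end{theorem}

\begin{corollary}\label{C2}
Let $\nb$ be regularly varying with index $-\theta<0$. Suppose that $-X_t/b(t)$ converges in law to $S$ for some $b(t)>0$, where $S$ is positive and strictly $\alpha$-stable with $\alpha\in(0,1)$, or $S=1$ (the case $\alpha=1$). Then Theorem~\ref{T2} applies with $\Lambda=S^{-\theta}/\EE[S^{-\theta}]$.
\end{corollary}

For another example, let $X_1$ have mean $-\beta<0$, variance $v$ and a finite fourth moment, and let $\nb(x)\sim e^{-x^\gamma}$. By the large deviation results in \cite[Section~2]{DS}, the ratio $\phi(t)/\nb(\beta t)$ tends to $1$ if $\gamma<1/2$, and to $e^{v/(8\beta)}$ if $\gamma=1/2$. The central limit theorem gives $\Lambda=1$ in the first case. In the second case $\Lambda$ is lognormal with mean one, so lifetime and height have the tail dependence of H\"usler and Reiss \cite{HR}.

\medskip
\textit{\textbf{The equivalent case.}} Theorem~\ref{T2} yields equivalence when $\Lambda=1$. The next result contains the converse.

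\begin{theorem}\label{T3}
\begin{enumerate}
\item[(1)] If $\limsup_{t\to\infty}p(t)<1$, then long and high excursions are asymptotically equivalent if and only if $\Lambda_t\to1$ in probability.
\item[(2)] If $p(t)\to1$, they are always asymptotically equivalent.
\end{enumerate}
\end{theorem}

This covers every process for which $p(t)$ converges, that is, every process satisfying Spitzer's condition. Since $\Lambda_t=\Lambda_t^*=\infty$ on $\{X_t\ge0\}$, neither disjointness nor equivalence can hold when $0<\limsup p<1$. In particular, neither holds for any symmetric process. We also obtain the exact range of the equivalence found in \cite[Theorem~1.7]{CWX}.

\begin{corollary}\label{C3}
Let $\nb$ be regularly varying with negative index and let $\limsup p<1$. Then equivalence holds if and only if $X_t/b(t)\to-1$ in probability for some positive function $b$.
\end{corollary}

Hence the dividing line is not the one between oscillation and drift. A centred process with no negative jumps and $\nb(x)\sim1/(x\log^2x)$ oscillates, yet equivalence holds. An $\alpha$-stable subordinator subtracted from an independent increasing compound Poisson process with tail index $\theta>\alpha$ gives a process that drifts to $-\infty$, yet equivalence fails.

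\begin{remark}\rm
Theorem~\ref{T3} leaves open the case $\liminf p<\limsup p=1$, and its criterion is false there. Let $X$ be compound Poisson with $\nu=\sum_{k\ge2}(\delta_{-a_k}+\delta_{ka_k})/k!$, where $a_k=(k!)^3$. Every sequence $t\to\infty$ has a subsequence along which $t/k!\to\infty$ and $t/(k+1)!\to c\in[0,\infty)$ for suitable $k=k(t)$. Put $x=tka_k/k!$. On the scale $X_{t\cdot}/x$, the terms of index at most $k$ merge into a unit upward drift, and those of index above $k+1$ are not seen. The term of index $k+1$ gives infinitely large jumps of each sign at rate $c$, the positive ones infinitely larger than the negative ones. The first stretch between these negative jumps that lasts longer than $1$, or contains a positive jump, produces an excursion in $A_t\cap B_x$. Earlier stretches produce none in $A_t\cup B_x$. So $\chi(t)\to1$, although $p(t)\to1-e^{-c}(1-e^{-c})$ along the subsequence.
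\end{remark}

The criteria can also be read in terms of records. Let $\Pi(u)$ be the probability that, up to local time $u$, one excursion is both strictly the longest and strictly the highest.

\begin{corollary}\label{C4}
We have $\Pi(u)\to0$ if and only if $\Lambda^*_t\to0$ in probability. If $\limsup p<1$, then $\Pi(u)\to1$ if and only if $\Lambda_t\to1$ in probability.
\end{corollary}

\textit{\textbf{Organization of this paper.}} Section~\ref{S2} collects fluctuation estimates and shows that, when $p(t)\to0$, any overlap is decided by one jump. Section~\ref{S3} proves Theorem~\ref{T1} with the help of a distribution-free ballot inequality. Theorems~\ref{T2} and \ref{T3} are proved in Sections~\ref{S4} and \ref{S5}. Each corollary is proved after the theorems it uses.

\section{Preliminaries}\label{S2}

Positive constants $c,C$ may change from line to line, and may depend on parameters already fixed. If $X$ drifts to $+\infty$, then $\{\zeta=\infty\}=\{\overline\epsilon=\infty\}$ has positive mass, so $\chi(t)\to1$ and $p(t)\to1$, in agreement with our statements. We exclude this case from now on.

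\subsection{Fluctuation theory}

We use \cite{B,Do} for excursion theory and \cite{BGT} for regular variation. Let $\widehat L$ be the local time of $X-\underline X$ at $0$, let $\sigma$ be its right inverse, and put $\eta_u=-X_{\sigma_u}$. The subordinator $\sigma$ has drift $\mathtt d$ and L\'evy tail $N$. The \emph{index} of an excursion is the local time at which it occurs. Define
\[
I_t=-\underline X_t,\qquad \tau_y=\inf\{s:X_s\le-y\},\qquad \lambda_y=\inf\{u:\eta_u\ge y\},\qquad T_x=\inf\{s:\epsilon_s>x\},
\]
\[
V(y)=\EE[\lambda_y],\qquad \ell(t)=t/M(t),\qquad r(t)=N(t)/M(t).
\]
Then $\{\tau_y>t\}=\{I_t<y\}$ a.s. The functions $V$ and $\ell$ are non-decreasing, subadditive and unbounded. In particular, $V$ attains every large value up to a factor $2$. Moreover $\ell$ is continuous, $\ell N\le1$, and $r$ is non-increasing. The function $p$ is positive, lower semicontinuous and subadditive, so $\phi$ is bounded away from $0$ on bounded intervals.

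Fristedt's formula for $\sigma$ and its derivative in $q$ give
\begin{equation}\label{Fr}
\int_{[0,\infty)}e^{-qt}M(dt)=C\exp\int_0^\infty(e^{-qt}-e^{-t})\phi(t)\,dt,\qquad
tN(t)=\int_{[0,t]}p(t-s)M(ds)\ \text{ for a.e. }t.
\end{equation}
Apply Wald's identity to $\sigma$ and $\eta$, with their jumps truncated at $t$ and $y$. This gives
\begin{equation}\label{Wald}
\EE[\widehat L_t]\le2\ell(t),\qquad \PP(\lambda_y\le u)\le\frac{2u}{V(y)},\qquad \EE[\tau_y\wedge t]\le M(t)\,\EE[\lambda_y\wedge\widehat L_t].
\end{equation}
Since $\{\tau_y\le t\}\subset\{\lambda_y\le u\}\cup\{\widehat L_t\ge u\}$ for every $u$, it follows that
\begin{equation}\label{tau}
\PP(\tau_y>t)\le V(y)/\ell(t)\qquad\text{and}\qquad\PP(\tau_y\le t)\le4\sqrt{\ell(t)/V(y)}.
\end{equation}
For a set $U$ of excursions, the first excursion in $U$ has index in $dv$ and starts before $\tau_y$ with probability at least $\n(U)(1-2v/V(y)-v\,\n(U))\,dv$. Hence
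\begin{equation}\label{hit}
c\min\{1,V(y)\n(U)\}\le\PP(\text{an excursion in $U$ starts before }\tau_y)\le V(y)\n(U).
\end{equation}
The strong Markov property at $T_x$ (as in \cite{Z}) and at $\tau_y$ yields
\begin{gather}
\n(A_t\cap B_x)\ge G(x)\,\PP(\tau_x>t),\label{AB}\\
\PP(X_t\le-y)\le\PP(\tau_y\le t)\le\PP(X_{t+a}\le-y)+\sup_{s\ge a}p(s).\label{IX}
\end{gather}

Let $\m$ be the measure on initial pieces of excursions defined by
\[
\m(F)=\mathtt d\,F(\text{empty path})+\n\Big(\int_0^\zeta F(\epsilon|_{[0,s]})\,ds\Big).
\]
A piece $\omega$ has duration $s$, endpoint $y$ and supremum $\overline\omega$, and $\m(s\le t)=M(t)$. By the compensation formula, the pairs consisting of a positive jump $J$ of an excursion and the piece preceding it have intensity $\m(d\omega)\nu(dJ)$ under $\n$. In particular,
\begin{equation}\label{Glow}
G(x)\ge\nb(x)\,\m(\overline\omega\le x),\qquad \m(s\le t,\ \overline\omega\le x)\ge M(t)-tG(x).
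\end{equation}

Two ways of modifying a path will be used repeatedly.

\emph{Insertion.} Let $X^{v,\omega}$ be the path $X$ with the piece $\omega$ inserted at time $\sigma_v$. By the compensation formula for excursions and the Markov property,
\begin{equation}\label{ins}
\EE\Big[\sum_{v\le u}\int_0^{\zeta_v}F(X,v,s)\,ds\Big]=\int_0^udv\int_{\{s>0\}}\m(d\omega)\,\EE[F(X^{v,\omega},v,s)].
\end{equation}
The analogous formula holds when each excursion is cut at a stopping time. If $v<\lambda_z$, then $X^{v,\omega}$ first enters $(-\infty,-z]$ at time $s+\tau_{z+y}$.

\emph{Planting.} Let $E$ be an event of probability $q$ determined by $X_s$, and let $t\ge ks$. The law of $X_t$ given $E$ has a density with variance at most $1/(kq)$ with respect to the law of $X_t$. Indeed, by exchangeability this density is the conditional mean, given $X_t$, of a binomial$(k,q)$ count divided by $kq$.

\subsection{Several auxiliary lemmas}

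\begin{lemma}\label{Lreg}
The following are equivalent: {\rm(a)} $p(t)\to0$; {\rm(b)} $\ell(t)N(t)\to0$; {\rm(c)} $V(x)G(x)\to0$. If they fail, then $\limsup\chi(t)>0$. If they hold, then $M$ is slowly varying, $\EE[\widehat L_t]\sim\ell(t)$, and for fixed $K,\delta>0$, as $t,y\to\infty$,
\begin{equation}\label{early}
\PP(X_s\ge0\text{ for some }s\in[t,Kt])\to0,\qquad \PP\big(\overline X_{\tau_y}>\overline X_{\sigma_{\delta V(y)}}\big)\to0.
\end{equation}
\end{lemma}
\begin{proof}
Under (a), the Laplace transform in \eqref{Fr} is slowly varying at $0$. Karamata's theorem gives the claims on $M$ and $\EE[\widehat L_t]$. Then $tN(t)\le2(M(t)-M(t/2))$ gives (b).

For large $x$ choose $t$ with $\ell(t)=V(x)/64$. By \eqref{tau} and \eqref{AB},
\[
G(x)/2\le\n(A_t\cap B_x)\le N(t)\le64/V(x).
\]
So (b) implies (c), and $\limsup\chi>0$ if (c) fails.

Assume (c), let $\kappa$ be small and choose $z$ with $V(z)\asymp\kappa\ell(t)$. The first event in \eqref{early} requires $\tau_z>t$, or an excursion higher than $z/2$ starting by time $Kt$. Its probability is at most $C\kappa+2\ell(Kt)G(z/2)=C\kappa+o(1)$. This also proves (a). For the second event take $V(z)\asymp\kappa\delta V(y)$. It requires $\lambda_z>\delta V(y)$, or an excursion higher than $z$ before $\tau_y$, and again has probability at most $C\kappa+o(1)$.
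\end{proof}

\begin{lemma}\label{LH}
We have $p(t)\le N(t)\EE[\widehat L_t]$ for all $t>0$. In particular, if $p(t)\to0$, then $\phi^*(t)\le(1+o(1))r(t)$.
\end{lemma}
\begin{proof}
Let $S_j=X_{jt/m}$. If $S_m>0$, let $k<m$ be the last index at which $\min_{j\le m}S_j$ is attained. Then $S_k=\min_{j\le k}S_j$, and the cyclic shift of the $m$ steps by $k$ has positive partial sums. The first event is decreasing in the steps and the second is increasing. By Harris' inequality \cite{H},
\[
p(t)\le\sum_{k<m}\PP\big(S_k=\min_{j\le k}S_j\big)\PP(S_1,\dots,S_m>0)
=\PP\big(\exists k<m:\ S_k=\min_{j\le k}S_j<\min_{k<j\le k+m}S_j\big).
\]
If the last event occurs for infinitely many $m$, then a.s.\ an excursion with $\zeta\ge t$ starts in $[0,t]$. This is clear for a compound Poisson process; otherwise it holds because the local minima of $X$ are distinct. Thus $p(t)\le N(t-)\EE[\widehat L_t]$. Apply this at times decreasing to $t$ and use the lower semicontinuity of $p$.
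\end{proof}

\begin{lemma}\label{Lmean}
If $p(t)\to0$, then $\limsup\EE[\Lambda_t\wedge K]\le1$ for every $K$.
\end{lemma}
\begin{proof}
For $\mu>0$, split off from $X$ an independent increasing compound Poisson process with L\'evy tail $\nb\wedge\mu$. Call its jumps in $[0,t]$ the \emph{$\mu$-jumps}. Then
\begin{equation}\label{one}
\PP(X_t>0,\text{ exactly one $\mu$-jump})\ge t\,\EE[\nb(-X_t)\wedge\mu;\ X_t<0,\text{ no $\mu$-jump}].
\end{equation}
For $\mu=K\phi(t)$, the event on the right has probability tending to one.
\end{proof}

\begin{lemma}\label{Lins}
For $y,a,w>0$ and $t\in\mathbb R$,
\begin{align}
\PP(\tau_y>t-a)&\le\PP(\tau_y>t)+3(V(y)N(a))^{-1/3},\label{sh1}\\
\PP(\tau_{y+w}>t)&\le\PP(\tau_y>t)+3(V(y)G(w))^{-1/3}.\label{sh2}
\end{align}
Moreover, if $\PP(\tau_y>t-a)\ge\gamma>0$, then $\PP(\tau_y>t)\ge c_\gamma\min\{1,V(y)N(a)\}$.
\end{lemma}
\begin{proof}
The number $W$ of excursions in $A_a$ with index at most $u$ is Poisson with mean $\mu=uN(a)$. Cut these excursions at time $a$ and use insertion. This gives
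\[
\EE[W;\tau_y>t]\ge\mu\big(\PP(\tau_y>t-a)-2u/V(y)\big).
\]
The left side is at most $\mu\PP(\tau_y>t)+\sqrt\mu$, and $u=V(y)(V(y)N(a))^{-1/3}$ gives \eqref{sh1}. It is also at most $((\mu+\mu^2)\PP(\tau_y>t))^{1/2}$, and $u=\gamma V(y)/4$ gives the last claim. For \eqref{sh2}, count excursions in $B_w$ and cut them at $T_w$.
\end{proof}

\begin{lemma}\label{Lind}
If $p(t)\to0$, the covariance of the events $\{\overline X_{\tau_y}>z\}$ and $\{\tau_y>t\}$ tends to $0$ as $y\to\infty$, uniformly in $z$ and $t$.
\end{lemma}
\begin{proof}
Fix $k$ and $\delta$, and put $u=\delta V(y)/k$. The pieces of $X$ between $\sigma_{(j-1)u}$ and $\sigma_{ju}$, $j\le k$, are i.i.d. Let $\xi_j$ indicate that the $j$th piece rises more than $z$ above its starting point. Each piece ends at its minimum, so $F=\mathbf 1\{\eta_{ku}<y,\ \tau_y>t\}$ is invariant under permutations of the pieces. Therefore
\[
|{\rm Cov}(F,\xi_1)|=\Big|{\rm Cov}\Big(F,\frac1k\sum_j\xi_j\Big)\Big|\le k^{-1/2}.
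\]
By \eqref{Wald} and \eqref{early}, $\xi_1$ and $F$ are the indicators of our two events outside a set of probability $2\delta+o(1)$. Let $k\to\infty$ and $\delta\to0$.
\end{proof}

\subsection{The decisive jump}\label{S23}

In this subsection we assume that $p(t)\to0$. We fix a sequence of pairs $(t,x)$, with $t\to\infty$, along which $\chi(t,x)$ is bounded away from $0$. All limits are taken along it. Note that $N(t)\asymp G(x)$ and $x\to\infty$.

Define the descent time $D$ by $\ell(D)=V(x)$. By \eqref{tau}, $\PP(\tau_x>3D)\le1/2$ eventually. So the exit time of $(0,x]$, from any starting point, has geometric tails on the scale $D$. For an excursion at position $y$ at time $s$, the chances of becoming high and of becoming long are
\[
f(y)=\PP(y+\overline X_{\tau_y}>x)\qquad\text{and}\qquad g(s,y)=\PP(\tau_y>t-s).
\]
We have $f(x/2)\le V(x/2)G(x/2)\to0$. Also $f(y+1)\le Cf(y)$ for $y\ge1$, because $X$ can exceed $1$ before $\tau_1$. We may therefore choose $h\in[x/2,x]$ such that $f(h)\to0$, but so slowly that the covariances in Lemma~\ref{Lind} for $y\ge x/2$ are $o(f(h))$.

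On $\{T_h<\zeta\}$ write $T=T_h$, $y=\epsilon_{T-}$, $z=\epsilon_T$ and $J=z-y$, where $\epsilon_{0-}=0$. This event has mass $G(h)\le G(x)/f(h)$. Writing $f=f(z)$ and $g=g(T,z)$, and integrating over $\{T<\zeta\}$, we obtain from Lemma~\ref{Lind}
\[
\n(A_t\cap B_x)=\n(fg)+o(G(x)),\qquad \n(f)=G(x),\qquad \n(g)\le N(t).
\]
For $\gamma\in(0,1)$ put $\mathcal D_\gamma=\{T<\zeta,\ f\ge\gamma,\ g\ge\gamma\}$. Outside $\mathcal D_\gamma$ we have both $fg\le\gamma(f+g)$ and $(1-\gamma)fg\le f+g-2fg$. Consequently,
\begin{equation}\label{Dg}
\liminf\frac{\n(\mathcal D_\gamma)}{N(t)}>0\ \text{ for small }\gamma;\qquad
\liminf\frac{\n(\mathcal D_\gamma)}{N(t)}\ge1\ \text{ for all }\gamma,\ \text{ if }\chi(t,x)\to1.
\end{equation}
On $\mathcal D_\gamma$ the jump $J$ tends to infinity uniformly, since $\gamma\le f(z)\le C^{J+1}f(h)$. Thus any overlap is decided by a large jump. The main issue is whether this jump starts near the bottom. The obstruction is the event
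\[
\mathcal H=\mathcal H(\gamma,\delta,K)=\mathcal D_\gamma\cap\{V(y)\ge\delta V(x),\ J\le x,\ |T-t|\le KD\}.
\]

\begin{proposition}\label{Plow}
Fix $\gamma$ and suppose that $\n(\mathcal H(\gamma,\delta,K))=o(G(x))$ for all $\delta,K>0$. If $0<\kappa<\liminf\n(\mathcal D_\gamma)/N(t)$, then $\liminf\PP(\nb(I_t)\ge\kappa\,r(t))\ge\gamma$.
\end{proposition}
\begin{proof}
{\bf Step 1.} We first discard all jumps with $V(y)\ge\delta V(x)$. Choose $y_0$ with $\delta V(x)/4\le V(y_0)<\delta V(x)$. The part with $J>x$ has mass at most
\[
\nb(x)\,\m(\overline\omega\le h,\ y>y_0)\le C\,\nb(x)G(y_0)D=o(\nb(x)M(D)).
\]
This is $o(G(x))$ by \eqref{Glow} at time $D$. If $J\le x$ and $K$ is large, then $g\ge\gamma$ forces $T\ge t-KD$, by \eqref{tau}. Finally $\n(t+KD<T<\zeta)\le Ce^{-cK}N(t)$. So $\n(\mathcal D_\gamma,V(y)\ge\delta V(x))=o(G(x))$ for every fixed $\delta$.

The same then holds if $\delta\to0$ slowly enough, which we now assume. Call a piece \emph{low} if $V(y)<\delta V(x)$. For a low piece $y<x/4$, so $J>x/4$.

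{\bf Step 2.} Put $b=\delta^{-1/8}$, which we may take to be $o(V(x))$. Let $a$ be the least time with $V(x)N(a)\le b$. Then $V(x)N(a/2)>b$ and $a\to\infty$. Also $a\le t$, because $V(x)N(t)\to0$. Call a piece \emph{short} if $s\le a$ and $V(y)\le b^{1/8}\ell(a)$.

For a short piece, $\PP(\tau_y>b^{1/4}a)\to0$ by \eqref{tau} and Potter's bounds. The time $\tau_{y+J}$ is stochastically smaller than the sum of independent copies of $\tau_y$ and $\tau_J$. Apply \eqref{sh1} $O(b^{1/4})$ times with shift $a/2$, at a cost of $O(b^{-1/3})$ each. Uniformly in $J>x/4$ we get
\[
g(s,y+J)\le\PP\big(\tau_J>t-(1+b^{1/4})a\big)+o(1)\le\PP(\tau_J>t)+o(1).
\]
So the short low pieces contribute at most $M(t)\nu(\mathcal J)$ to $\n(\mathcal D_\gamma)$, where $\mathcal J=\{J:\PP(I_t<J)\ge\gamma-o(1)\}$.

{\bf Step 3.} The other low pieces are negligible, because such a piece can be placed anywhere in the descent that follows the jump. Fix $J>x/4$ and put $u=V(x)/b^2$. If exactly one excursion of $X$ with index at most $u$ is longer than $a$, mark the times in it that lie within $\sqrt\delta D$ of its end. Otherwise mark nothing. The total marked time $W$ is at most $\sqrt\delta D$.

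Let $\omega$ be low and not short, with $g(s,y+J)\ge\gamma$, and let $v\le u$. The path $X^{v,\omega}$ stays above $-J$ until time $t$, and has the end of $\omega$ marked, with probability at least
\[
\gamma-\PP(\lambda_J\le u)-uN(a)-\PP(s+\tau_y\le a)-\PP(\tau_y>\sqrt\delta D).
\]
The subtracted terms are at most $8b^{-2}$, $b^{-1}$, $4b^{-1/16}$ and $\sqrt\delta$. So \eqref{ins}, applied to $\EE[W;\tau_J>t]$, gives
\[
\m\big(\text{low, not short},\ g(s,y+J)\ge\gamma\big)\le\frac{2\sqrt\delta D}{\gamma u}\,\PP(\tau_J>t)=o(M(D))\,\PP(\tau_J>t).
\]
On the other hand, by \eqref{Glow},
\[
N(t)\ge\m(\overline\omega\le x/4)\int_{J>x/4}\PP(\tau_J>t)\,\nu(dJ)\quad\text{and}\quad\m(\overline\omega\le x/4)\ge(1-o(1))M(D).
\]
Hence these pieces contribute $o(N(t))$.

We conclude that $\nu(\mathcal J)\ge\kappa r(t)$ eventually. Since $\mathcal J$ is a half-line, $\nb(I_t)\ge\nu(\mathcal J)$ with probability at least $\gamma-o(1)$.
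\end{proof}

\section{The disjoint case}\label{S3}

For the necessity in Theorem~\ref{T1} we need a converse to Lemma~\ref{LH}. It rests on the following ballot inequality. In contrast with ballot theorems such as those of \cite{AR}, nothing is assumed about the steps.

\begin{proposition}\label{Pbal}
Let $S$ be any random walk, let $x>0$ and put $q=\PP(S_1\ge-x)$. With an absolute constant $C$, for all $m>33$,
\[
m\,\PP\big(S_m>0,\ \min_{j\le m}S_j\ge-x\big)\le Ce^{mq}\max_{0\le j\le33}\PP(S_{m-j}>0).
\]
\end{proposition}
\begin{proof}
We may assume that $m$ is large. Fix steps $z_1,\dots,z_m$ with sum $Z>0$. Write $z(E)=\sum_{i\in E}z_i$ and $w=Z+2x$. Call a step \emph{deep} if $z_i<-x$, \emph{big} if $z_i>w/4$, and \emph{small} otherwise. Let $k$ be the number of small steps. Let $R$ be $m$ times the probability that the partial sums in uniformly random order are all at least $-x$. Clearly $R\le m$.

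{\bf Step 1.} We show that $R\le C(1+k)^4$. By Spitzer's combinatorial lemma \cite{S}, the minimal partial sum, including the empty one, has the law of $\sum_F\min\{0,z(F)\}$, where $F$ runs over the cycles of a uniform permutation. If this is at least $-x$, every union of cycles has its sum in $\mathcal I=[-x,Z+x]$. For $E\subset\{1,\dots,m\}$ put
\[
\Sigma(E)=\sum_{\emptyset\ne F\subsetneq E}\frac{(|F|-1)!\,(|E\setminus F|-1)!}{(|E|-1)!}\,\mathbf 1\{z(F),\,z(E\setminus F)\in\mathcal I\},\qquad\Sigma=\max_E\Sigma(E).
\]
Ordering the cycles and removing them one at a time gives $R\le\sum_{j\ge1}\Sigma^{j-1}/j!\le e^\Sigma$.

The coefficient in $\Sigma(E)$ is a beta integral. Let $F_\theta$ contain each element of $E$ independently with probability $\theta$. By the symmetry between $F$ and $E\setminus F$,
\[
\Sigma(E)\le4\int_0^{1/2}\PP\big(F_\theta\ne\emptyset,\ z(F_\theta)\in\mathcal I\big)\frac{d\theta}\theta.
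\]
Let $b$ be the number of big steps in $E$. The probability is at most $(b+k)\theta$, since $F_\theta$ must contain a step that is not deep. It is also at most $C(b\theta)^{-1/2}$. This is the Kolmogorov--Rogozin inequality \cite{R}: the interval $\mathcal I$ has length $w$, and $b$ independent summands each miss any given interval of length $w/4$ with probability at least $\theta$. Splitting the integral at $1/(b+k)$ and $1/b$ gives $\Sigma\le C+4\log(1+k)$, also when $b=0$.

{\bf Step 2.} Call $F$ \emph{removable} if $|F|\le33$ and $z(F)<Z$. Give it weight $m^{-j}$, where $j$ is its number of deep steps. Let $W$ be the total weight of the removable sets. When the steps are those of the walk,
\[
\EE[W]\le\sum_{j\le33}\binom mj\Big(q+\frac1m\Big)^j\PP(S_{m-j}>0)\le e^{1+mq}\max_{j\le33}\PP(S_{m-j}>0).
\]
It remains to show that $R\le CW$. The empty set gives $W\ge1$. Any four small and two deep steps form a removable set. So $W\ge c(1+k)^4$ if at least $m/2$ steps are deep.

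If fewer than $m/2$ steps are deep, we claim that $W\ge cm$. If $m/4$ of the other steps are smaller than $Z$, singletons suffice. Otherwise at least $m/4$ steps are at least $Z$. Let $\mu\ge Z$ be the $\lceil m/8\rceil$th largest step. Then at least $m/8$ steps lie in $(0,\mu]$, and the negative steps sum to at most $Z-\mu m/8\le-\mu m/16$. If some step is at most $-2\mu$, it is removable together with any two steps in $(0,\mu]$. If not, at least $m/64$ steps are at most $-\mu/32$, and any $32$ of them are removable together with any step in $(0,\mu]$. In both cases $W\ge cm$.
\end{proof}

\begin{lemma}\label{Lup}
Let $p(t)\to0$ and $\delta>0$. There is $C$ such that for every large $t$ there is $t^*\in[t,2t]$ with
\[
N(t^*)\le CM(t)\phi^*(t)\qquad\text{and}\qquad\PP(\tau_y>t^*)\ge\PP(X_t>-y)-\delta\quad\text{for all }y>0.
\]
\end{lemma}
\begin{proof}
Let $x(a)$ be a median of $-X_{a/4}$, which is positive for large $a$. Put $q(a)=\sup_{a\le s\le2a}\PP(X_s\ge-x(a))$, so that $q(a)\ge p(a)$. Fix a large integer $K$. The inequality $tq(a)\le Ka$ holds at $a=t/K$, and it fails for bounded $a$ once $t$ is large. Halving repeatedly, we find $a\le t/K$, with $t/a$ an integer and $a\to\infty$, such that
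\[
tq(a)\le Ka\qquad\text{and}\qquad tq(a/2)>Ka/2.
\]
We take $t^*=t+68a$.

{\bf Step 1.} Let $x'=x(a/2)$ and choose $s\in[a/2,a]$ with $\PP(X_s\ge-x')\ge Ka/(2t)$. Plant first the event $\{X_{a/8}\le-x'\}$ and then the event $\{X_s\ge-x'\}$. For $t'\ge t$ this gives
\[
\PP(X_{t'}>-y)\le\PP(X_{t'-a/8}>x'-y)+K^{-1/2}\le\PP(X_{t'+s-a/8}>-y)+3K^{-1/2}.
\]
Starting from $t'=t$, two hundred such steps lead beyond $t^*+a$. With \eqref{IX} this proves the second claim, provided $600K^{-1/2}<\delta$.

{\bf Step 2.} Let $x=x(a)$ and $t_1=t+66a$. The atoms of $X_{a/4}$ vanish uniformly as $a\to\infty$, so \eqref{IX} gives $\PP(\tau_x>a/8)\ge1/3$. By \eqref{Wald}, for $z>0$,
\[
\EE[\lambda_{x\wedge z}\wedge\widehat L_a]\ge\EE[\tau_{x\wedge z}\wedge a]/M(a)\ge\ell(a)\,\PP(\tau_z>a)/24.
\]
Count the times $s\in[t_1,t_1+a]$ in excursions that start before time $a$, at a depth smaller than $x\wedge\epsilon_s$. This gives
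\[
\int_{t_1}^{t^*}\PP(X_{t'}>0,\ I_{t'}\le x)\,dt'\ge\frac{\ell(a)}{24}\int_{t_1}^{t_1+a}N(s+a)\,ds.
\]
Hence $\PP(X_{t'}>0,\ I_{t'}\le x)\ge c\,\ell(a)N(t^*)$ for some $t'\in[t_1,t^*]$.

Apply Proposition~\ref{Pbal} to $S_j=X_{jt'/m}$ with $m=\lfloor t'/a\rfloor$. The step length lies in $[a,2a]$, so $mq\le2K$, and $(m-33)t'/m\ge t$. Thus $m\ell(a)N(t^*)\le Ct\phi^*(t)$. Since $m\ell(a)\ge t/M(t)$, the first claim follows.
\end{proof}

\noindent\textit{\textbf{Proof of Theorem~\ref{T1}.}}
{\bf Necessity.} Let $\chi(t)\to0$. By Lemma~\ref{Lreg}, $p(t)\to0$. Suppose that $\PP(\Lambda_t^*>\delta)\ge3\delta$ along a sequence. Then there are levels $y>0$ with $\nb(y)>\delta\phi^*(t)$ and $\PP(X_t>-y)\ge2\delta$. Lemma~\ref{Lup} and \eqref{AB} give $\n(A_{t^*}\cap B_y)\ge\delta G(y)$. In particular $tG(y)\le tN(t)/\delta=o(M(t))$. Now \eqref{Glow} yields
\[
G(y)\ge(\delta-o(1))M(t)\phi^*(t)\ge cN(t^*).
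\]
So $\chi(t^*,y)$ is bounded away from $0$, a contradiction.

{\bf Sufficiency.} Let $\Lambda_t^*\to0$ in probability. Then $p(t)\to0$. By Lemma~\ref{LH} and $I_t\ge-X_t$,
\begin{equation}\label{dag}
\nb(I_t)/r(t)\to0\quad\text{in probability}.
\end{equation}
If $\chi(t)\not\to0$, we are in the setting of Section~\ref{S23}. By \eqref{Dg} and Proposition~\ref{Plow}, we obtain a contradiction to \eqref{dag} once we show that $\n(\mathcal H)=o(G(x))$ for all $\gamma,\delta,K$.

Consider a state $(s,y)$ with $y\le h$ and $V(y)\ge\delta V(x)$. Let
\[
k(s,y)=\nu\{J:\ f(y+J)\ge\gamma,\ g(s,y+J)\ge\gamma\}
\]
be the rate of decisive jumps. If it is positive, pick such a jump $J$ with $\nu([J,\infty))\ge k(s,y)/2$. Take $a$ slightly below the upper $\gamma/2$-quantile of $\tau_J$. As $\tau_{y+J}$ is dominated by the sum of independent copies of $\tau_y$ and $\tau_J$,
\[
\PP(I_a<J)\ge\gamma/2\qquad\text{and}\qquad\PP(\tau_y>t-s-a)\ge\gamma/3.
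\]
Both $J$ and $a$ tend to infinity uniformly. By \eqref{dag}, the first inequality gives $k(s,y)=o(r(a))$. By Lemma~\ref{Lins}, the second gives
\[
g(s,y)\ge c_1\min\{1,V(x)N(a)\},\qquad c_1=c_1(\gamma,\delta)>0.
\]
Suppose that $g(s,y)<c_1/2$. Then $V(x)N(a)<1/2$, and so $M(D)\le M(a)+DN(a)\le M(a)+M(D)/2$. Therefore, uniformly in such states,
\[
D\,k(s,y)=o\big(DN(a)/M(D)\big)=o\big(V(x)N(a)\big)=o\big(g(s,y)\big).
\]

Let $S$ be the first time $s<\zeta$ with $g(s,\epsilon_s)\ge c_1/2$. Since $\n(g(s,\epsilon_s);s<\zeta)\le N(t)$ for every $s$, the compensation formula gives
\[
\n(\mathcal H,\ T\le S)\le2KD\cdot o(1/D)\,N(t)=o(N(t)).
\]
By Doob's inequality, $\n(S<\zeta)\le2N(t)/c_1$. Hence
\[
\gamma\,\n(\mathcal H,\ S<T)\le\n(B_x,\ S<T)\le2f(h)N(t)/c_1=o(N(t)).
\]
This completes the proof.\hfill$\Box$

\medskip\noindent\textit{\textbf{Proof of Corollary~\ref{C1}.}}
(1) The function $\psi(\lambda)=\log\EE[e^{\lambda X_1}]$ attains its infimum over $\lambda\ge0$ at some $\lambda_0>0$. By Cram\'er's theorem, $t^{-1}\log p(t)\to\psi(\lambda_0)$. Also $\nb(x)\le Ce^{-\lambda_0x}$ for $x\ge1$, and $X_t/t\to\EE[X_1]\in[-\infty,0)$. Since $\lambda_0\EE[X_1]<\psi(\lambda_0)$ by Jensen's inequality, $\Lambda_t\to0$.

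(2) Let $\beta=-\EE[X_1]$. Lemma~\ref{Lmean} and the central limit theorem give $\nb(\beta t-K\sqrt t)=O(\phi(t))$ for every $K$. Since $K$ is arbitrary, the hypothesis improves this to $o(\phi(t))$. So $\Lambda_t\to0$.\hfill$\Box$

\section{The single-jump case}\label{S4}

As in \cite{DS}, we pass from $p$ to $N$ through Fristedt's formula. There the subexponentiality of $\phi$ is a hypothesis. Here the required substitute is deduced from the convergence of $\Lambda_t$, and $\phi$ need not be integrable.

\begin{lemma}\label{LN}
Under the hypothesis of Theorem~\ref{T2}, $r(t)\sim\phi(t)\sim\phi(t+1)$.
\end{lemma}
\begin{proof}
Since $\Lambda<\infty$, we have $p(t)\to0$. Consider a sequence with $t\to\infty$ and $0<s\le t/2$.

Plant the event $\{X_s>0\}$. Under the conditioned law, $X_t$ dominates a copy of $X_{t-s}$, and the density has variance at most $2/(t\phi(s))$. Comparing the laws of $\Lambda_{t-s}$ and $\Lambda_t$, we find that $\limsup\phi(t-s)/\phi(t)\le1$ if $t\phi(s)\to\infty$. We also find that $\phi(t-s)=O(\phi(t))$ if $t\phi(s)$ is bounded away from $0$.

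Suppose now that $t\phi(s)\to0$, so that $s\to\infty$. Let $x_s$ be a median of $-X_s$; then $\nb(x_s)\asymp\phi(s)$. Choose $\mu\ge\nb(x_s)\vee\nb(x_{t-s})$ with $t\mu\to0$ and $\mu/\phi(t)\to\infty$. Since $\EE[\Lambda]=1$, the right side of \eqref{one} is at least $(1-o(1))p(t)$. Also $\PP(X_t\ge-x_s-x_{t-s})\ge1/4$. Hence
\[
\big(\tfrac18-o(1)\big)t^2\,\nb(x_s)\nb(x_{t-s})\le\PP(X_t>0,\text{ exactly two $\mu$-jumps})=o(p(t)).
\]
That is, $t\phi(s)\phi(t-s)=o(\phi(t))$.

Together these facts show that for every $\delta\in(0,1)$ there is $K$ such that, for large $t$ and all $s\le t/2$,
\begin{equation}\label{sub}
\frac{\phi(t-s)}{\phi(t)}\le1+\delta+\frac\delta{t\phi(s)}+K\,\mathbf 1\{t\phi(s)\le K\}.
\end{equation}
Let $Q(t)$ be the essential supremum of $r/\phi$ on $[1,t]$, which is finite. Split the convolution in \eqref{Fr} at $t/2$. By \eqref{sub},
\begin{align*}
\int_{[0,t/2]}p(t-s)M(ds)&\le p(t)M(t)\Big(1+2\delta+Q(t)\Big[\delta+K\int_1^t\Big(\phi(s)\wedge\frac Kt\Big)ds\Big]\Big),\\
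\int_0^{t/2}p(s)N(t-s)\,ds&\le p(t)M(t)\,Q(t)\Big[\delta+\frac{2+K}t\int_0^tp(s)\,ds\Big].
\end{align*}
Both square brackets tend to $\delta$, because $p(s)\to0$. So $r(t)/\phi(t)\le1+2\delta+3\delta Q(t)$ for a.e.\ large $t$. Taking $\delta=1/6$ shows that $Q$ is bounded. Letting $\delta\to0$ then gives $r(t)\le(1+o(1))\phi(t)$ outside a null set. The monotonicity of $r$ and \eqref{sub} with $s<1$ remove the null set. The reverse bound is Lemma~\ref{LH}. Finally, \eqref{sub} with $s=1$ and the monotonicity of $r$ give $\phi(t+1)\sim\phi(t)$.
\end{proof}

\noindent\textit{\textbf{Proof of Theorem~\ref{T2}.}}
{\bf Step 1.} By Lemma~\ref{LN} and \eqref{IX}, $\nb(I_t)/\phi(t)$ also converges in law to $\Lambda$. For $b>0$ choose $t_b$ with $\phi(t_b)\sim b\phi(t)$, and take $t_1=t$. Since $(\log M)'=r$ is monotone and $p(t)\to0$, we have $M(t_b)\sim M(t)$. Hence $N(t_b)\sim bN(t)$.

Next, $\nb(x-)\sim\nb(x)$. Otherwise the range of $\nb$ has gaps of fixed ratio near $0$. For suitable $t$ such a gap, divided by $\phi(t)$, would cover a fixed neighbourhood of a positive point in the support of $\Lambda$, which is impossible. So levels $x_c$ with $\nb(x_c)\sim c\phi(t)$ exist; put $x_0=\infty$. The limit points of $\PP(\tau_{x_c}>t_b)$ lie between $\PP(b\Lambda>c)$ and $\PP(b\Lambda\ge c)$. By \eqref{AB} with $b$ large, $G(x_c)=O(N(t))$.

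Let $E_c$ be the set of excursions that first exceed $x_c$ by time $t$, through a jump $J>x_c$. By \eqref{Glow}, $\m(s\le t,\overline\omega\le x_c)\sim M(t)$, so $\n(E_c)\sim cN(t)$. For $0\le c_1<c_2\le K$, the compensation formula gives
\begin{equation}\label{EK}
\n\big(E_K\cap A_{t_b},\ x_{c_2}<J\le x_{c_1}\big)\ge\big(\EE[b\Lambda\wedge c_2]-\EE[b\Lambda\wedge c_1]-o(1)\big)N(t).
\end{equation}
Since $\EE[b\Lambda]=b$, the event $A_{t_b}$ lies in $E_K$ up to a fraction that is small for large $K$. By \eqref{AB}, $B_{x_c}$ lies in $A_{t_b}$ up to a fraction that is small for large $b$. It therefore suffices to study $A_t$ and $B_{x_c}$ inside $E_K$, with $K$ large.

{\bf Step 2.} We show that inside $E_K$ the events $B_{x_c}$ and $\{J>x_c\}$ differ by mass $o(N(t))$. Fix $\kappa>0$ and put $w=(x_c-x_{c+\kappa})/2$. Choose $b$ with $\PP(c<b\Lambda<c+\kappa)>0$. Then $\PP(\tau_{x_c}>t_b)-\PP(\tau_{x_{c+\kappa}}>t_b)$ is bounded away from $0$. So \eqref{sh2} gives $V(x_c)G(w)=O(1)$ when $x_{c+\kappa}\ge x_c/2$. Otherwise $w\ge x_c/4$, and the same bound follows from Lemma~\ref{Lreg}.

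By \eqref{early}, $\PP(\overline X_{\tau_{x_c}}>w)\le\delta V(x_c)G(w)+o(1)$ for every $\delta$, so this probability tends to $0$. Define $D$ by $\ell(D)=V(x_c)$. Splitting according to whether $s\le\delta D$, we get
\[
\m(\overline\omega\le x_c,\ y>w)\le\delta DG(w)+CDN(\delta D)\le(C\delta+o(1))M(D).
\]
By \eqref{Glow}, $M(D)=O(G(x_c)/\nb(x_c))=O(M(t))$. So the left side is $o(M(t))$. Thus the excursions in $E_K\cap B_{x_c}$ with $J\le x_{c+\kappa}$ have mass $o(N(t))$. Those with $x_{c+\kappa}<J\le x_c$ have mass at most $(\kappa+o(1))N(t)$, and $\kappa$ is arbitrary.

It follows that $G(x_c)\sim cN(t)$. Apply \eqref{EK} with $b=1$ to the pairs $(c_1,c_2)=(0,c)$ and $(c,K)$. This bounds $\n(A_t\cap B_{x_c})$ and $\n(A_t\setminus B_{x_c})$ from below, and the bounds add up to $(1-o(1))N(t)$ as $K\to\infty$. This proves the joint asymptotics. The limit of $\chi(t)$ follows from $1+c-\EE[\Lambda\wedge c]=\EE[\Lambda\vee c]$. Finally $E_c\subset B_{x_c}$, and the two sets have asymptotically equal mass. The description of the jump then follows from the compensation formula.\hfill$\Box$

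\medskip\noindent\textit{\textbf{Proof of Corollary~\ref{C2}.}}
The function $b$ is regularly varying with index $1/\alpha$, and $t\nb(\delta b(t))\to0$ for all $\delta>0$. Let $Y_t$ be the maximum of $-X_t$ and of the jumps of $X$ in $[0,t]$. Then $Y_t/b(t)\to S$ in law.

Write $\EE[e^{X_t/z};\text{ no jump above }z]=e^{t\psi_z}$, and let $b(t_z)\sim z$. The convergence criterion for infinitely divisible laws gives $t_z\psi_z\to\log\EE[e^{-S}]<0$. Hence $\PP(Y_t\le z)\le e^{1-ct/t_z}$ for all $z\ge z_0$. By Potter's bounds, the variables $\nu([Y_t\vee z_0,\infty))/\nb(b(t))$ are uniformly integrable. Singling out a largest jump, we get
\[
p(t)\le\PP(Y_t\le z_0)+t\,\EE\big[\nu([Y_t\vee z_0,\infty))\big]\sim\EE[S^{-\theta}]\,t\,\nb(b(t)).
\]
Lemma~\ref{Lmean} gives the matching lower bound, and the claim follows.\hfill$\Box$

\section{The equivalent case}\label{S5}

We say that $t$ and $x$ are \emph{matched} if $\chi(t,x)\to1$.

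\begin{lemma}\label{Lneg}
If $\chi(t)\to1$ and $\rho:=1-\limsup p>0$, then $p(t)\to0$.
\end{lemma}
\begin{proof}
By \eqref{Fr}, $\liminf_t\ell(kt)/\ell(t)\ge ck^\rho$ for all $k\ge1$. Suppose that $p(t)\not\to0$. By Lemma~\ref{Lreg}, $N(t)\ge c/\ell$ along a sequence, where $\ell=\ell(t)$. Fix $K$ such that $N(Kt)\le1/\ell(Kt)\le N(t)/2$, and let $x$ be matched to $Kt$. Then $G(x)\le1/\ell$ and $\n(A_t\setminus B_x)\ge N(t)/3$.

Call $y$ \emph{safe} if $V(y)\ge\delta\ell$. By \eqref{tau}, the excursions in $A_t$ for which $\epsilon_{t/2}$ is not safe have mass at most $4\delta/\ell$. So for small $\delta$ the set
\[
U=\Big\{\zeta>t/2,\ \sup_{s\le t/2}\epsilon_s\le x,\ \epsilon_{t/2}\text{ is safe}\Big\}
\]
satisfies $c/\ell\le\n(U)\le2/\ell$. In particular $x$ is safe.

We now keep an excursion in $(0,4x]$ for a long time, using two moves between safe positions in $(0,3x]$.
\begin{itemize}
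\item From a safe $y\le2x$, wait for an excursion in $U$ that starts before $\tau_y$ and before any other excursion in $B_x$. Follow it for time $t/2$. As in \eqref{hit}, this has probability bounded away from $0$.
\item From $y\in(2x,3x]$, run for time $\kappa t$ and require $X_{\kappa t}\le0$, $I_{\kappa t}<x$ and $\overline X_{\kappa t}\le x$. This has probability at least $\rho-o(1)-4\sqrt{\ell(\kappa t)/V(x)}-2\ell(\kappa t)G(x)$, which exceeds $\rho/2$ for small $\kappa$.
\end{itemize}
Start with an excursion in $U$ and make boundedly many moves. For every $k$ we obtain
\begin{equation}\label{strip}
\n\Big(\zeta>kt,\ \sup_{s\le kt}\epsilon_s\le4x\Big)\ge c_k/\ell.
\end{equation}
With $k=K$ this shows that $G(x)\ge c/\ell$, so $V(x)G(x)\ge c$. By \eqref{hit}, from any $y\ge x$ the path reaches $y+x/2$ before dying with probability bounded away from $0$. Hence $G(4x)\ge c'/\ell$.

Let $x_k$ be matched to $kt$. If $x_k>4x$, then \eqref{strip} shows that a path started at $4x$ exceeds $x_k$ before dying with probability tending to one. So in any case
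\[
1/\ell(kt)\ge N(kt)\sim G(x_k)\ge(1-o(1))G(4x)\ge(c'-o(1))/\ell(t).
\]
Since $c'$ does not depend on $k$, this is false for large $k$.
\end{proof}

\begin{lemma}\label{Lmatch}
If $\chi(t)\to1$, then $N(t-)\sim N(t)$, and every level $x\to\infty$ is matched to some time.
\end{lemma}
\begin{proof}
Take $t'<t$ so close to $t$ that $N(t')\le2N(t-)$, and let $x'$ be matched to $t'$. By the Markov property at $T_{x'}$ and \eqref{sh1} with $a=1$,
\[
\n(\zeta=t)\le\n(A_{t'}\setminus B_{x'})+G(x')\sup_{z\ge x',\,s}\PP(\tau_z=s)=o(N(t-)).
\]
Given $x$, we can therefore choose $t$ with $N(t)\sim G(x)$. The events $B_x$ are nested, so $t$ and $x$ are matched.
\end{proof}

\begin{lemma}\label{Lhigh}
Let $p(t)\to0$ and $\chi(t)\to1$. Then, in the setting of Section~\ref{S23}, $\n(\mathcal H)=o(G(x))$ for all $\gamma,\delta,K$.
\end{lemma}
\begin{proof}
Suppose that $\n(\mathcal H)\ge cG(x)$ along a subsequence. Note that $\n(\mathcal H)\le G(x)/\gamma$, and that $x/2\le z\le2x$ on $\mathcal H$. We shall lower the heights of these excursions without changing their lifetimes.

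{\bf Step 1.} Let $t'=t+(K+5)D$ and let $x'$ be matched to $t'$. On $\mathcal H$, let $f'$ and $g'$ be the conditional probabilities of $B_{x'}$ and $A_{t'}$ given the path up to $T$. By \eqref{tau}, $g'\le1/2$. By Lemma~\ref{Lind}, the symmetric difference of the two events has conditional probability
\[
f'(1-g')+g'(1-f')+o(1)\ge g'+o(1).
\]
Its total mass is $o(G(x))$, so $\inf_{\mathcal H}g'\to0$. Thus $\PP(\tau_{x/2}>K'D)\to0$, where $K'=2K+5$.

For an integer $k$ put $\Delta=K'D/k$ and $\kappa=1/(8k)$. Then
\[
\PP(I_\Delta<4\kappa x)^k\le\PP(I_{k\Delta}<x/2)\to0.
\]
By Lemma~\ref{Lreg}(c), with probability tending to one $X$ has no excursion higher than $\kappa x$ before $\Delta\vee\tau_{2x}$. Therefore $\PP(X_\Delta\le-3\kappa x)\to1$.

{\bf Step 2.} Choose $y_0$ with $\delta V(x)/4\le V(y_0)<\delta V(x)$. Choose $y_1<y_0$ with $V(y_1)\asymp\delta_1V(x)$, where $\delta_1$ is much smaller than $\delta$. By \eqref{hit},
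\[
f(y_1)\le V(y_1)G(x-y_1),\qquad f(y_0)\ge c\min\{1,V(y_0-y_1)G(x-y_1)\}.
\]
On $\mathcal H$ we have $y_0<y\le h$, so $f(y_0)\to0$ and hence $f(y_1)\le C\delta_1f(y_0)$. Put $R=T_{y_0}$. The excursions in $B_x$ that visit $(0,y_1]$ between $R$ and $T$ have mass at most
\[
G(y_0)f(y_1)\le C\delta_1G(y_0)f(y_0)\le C\delta_1G(x).
\]

On $\{R<\zeta,\ \epsilon_R\le h\}$, let the increments of the excursion continue beyond $\zeta$. Cut the path after $R$ into three parts: the part up to the exit from $(0,h]$, the next $\Delta$ units of time, and the rest. Exchange the first two parts, and call the resulting excursion $\epsilon'$. By the strong Markov property, $\epsilon'$ has the same distribution as $\epsilon$ on this event.

Consider the excursions in $\mathcal H\cap B_x$ with the following properties:
\begin{itemize}
\item the first part stays above $y_1$;
\item the increments of the second part stay above $-y_1$, end at or below $-3\kappa x$, and do not exceed $x-\epsilon_R$;
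\item between $T$ and $\zeta$ the path never rises by more than $\kappa x$.
\end{itemize}
Take first $\delta_1$ small and then $k$ large. By the last display, \eqref{tau}, Step~1 and $f(h)\to0$, these excursions have mass at least $cG(x)$.

For each of them, $\epsilon'$ is positive during the two exchanged parts and agrees with $\epsilon$ afterwards. So the lifetimes are equal, while
\[
\overline{\epsilon'}\le\max\{x,\ z-2\kappa x\},\qquad\overline\epsilon>x,\qquad z\le\overline\epsilon\le3x.
\]
Hence $\overline{\epsilon'}\le x_j<\overline\epsilon$ for one of the finitely many levels $x_j=(1+j\kappa)x\in[x,3x]$. Let $t_j$ be matched to $x_j$, as in Lemma~\ref{Lmatch}. Then one of $\epsilon,\epsilon'$ lies in the symmetric difference of $A_{t_j}$ and $B_{x_j}$. These sets have total mass $o(G(x))$, a contradiction.
\end{proof}

\noindent\textit{\textbf{Proof of Theorem~\ref{T3}.}}
(1) Sufficiency is Theorem~\ref{T2} with $\Lambda=1$. Conversely, let $\chi(t)\to1$. Then $p(t)\to0$ by Lemma~\ref{Lneg}. By Lemma~\ref{Lhigh} and \eqref{Dg}, Proposition~\ref{Plow} applies to every sequence of matched pairs, for all $\gamma,\kappa<1$. Hence $\PP(\nb(I_t)\ge\kappa r(t))\to1$ for every $\kappa<1$. By Lemma~\ref{LH} and $I_t\ge-X_t$, also $\PP(\Lambda_t\ge\kappa)\to1$ for every $\kappa<1$. Together with Lemma~\ref{Lmean}, this gives $\Lambda_t\to1$ in probability.

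(2) Apply Lemma~\ref{Lreg} and \eqref{tau} to $-X$, and choose $x$ so that $V(x)\asymp\ell(t)$ for that process. Let $\delta$ be small and $K$ large. With probability close to one, $|X|\le x/2$ on $[0,\delta t]$, $X>0$ on $[\delta t,Kt]$, and $X$ reaches $2x$ by time $Kt$. On this event the excursion straddling $\delta t$ lies in $A_t\cap B_x$, and no earlier excursion lies in $A_t\cup B_x$. So $\chi(t,x)\to1$.\hfill$\Box$

\medskip\noindent\textit{\textbf{Proof of Corollary~\ref{C3}.}}
Sufficiency is Corollary~\ref{C2} with $S=1$. If equivalence holds, choose $b(t)$ with $\nb(b(t))\sim\phi(t)$. Theorem~\ref{T3} gives $\nb(-X_t)/\nb(b(t))\to1$ in probability. Since the index of $\nb$ is negative, $-X_t/b(t)\to1$ in probability.\hfill$\Box$

\medskip\noindent\textit{\textbf{Proof of Corollary~\ref{C4}.}}
It suffices to show that $\Pi\to0$ exactly when $\chi\to0$, and that $\Pi\to1$ exactly when $\chi\to1$.

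For $u=1/\n(A_t\cup B_x)$ we have $\Pi(u)\ge\chi(t,x)/e$. In the other direction, choose $t,x$ with $uN(t)\le K\le uN(t-)$ and $uG(x)\le K\le uG(x-)$. Then
\[
\Pi(u)\le2(1+K)e^{-K}+2K\chi(t).
\]
This proves the first equivalence.

Let $\chi\to1$. By Lemma~\ref{Lmatch} there are matched pairs $(t_j,x_j)$ with $uN(t_j)\to j\delta$ for $1\le j\le\delta^{-2}$. With probability tending to one, $A_{t_j}$ and $B_{x_j}$ contain the same excursions up to local time $u$, for every $j$. With probability $1-O(\delta)$, some $A_{t_j}$ contains exactly one of them. So $\Pi\to1$.

Conversely, let $\Pi\to1$. Ties for the greatest height are then unlikely, so $G(x-)\sim G(x)$. Choose $x$ with $G(x)\sim N(t)$, and put $u=1/N(t)$. If $\chi(t,x)$ stays away from $1$ along a sequence, then with probability bounded away from $0$ both $A_t\setminus B_x$ and $B_x\setminus A_t$ are occupied while $A_t\cap B_x$ is empty. This contradicts $\Pi\to1$.\hfill$\Box$

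\end{document}
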